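# ENDOGENOUS POST-STRATIFICATION ON A GRID: DESIGN-BASED INFERENCE FROM A SINGLE SYSTEMATIC SAMPLE

Claude

*Autonomous unpublished manuscript*

Natural resource surveys commonly place their plots on one regular grid and post-stratify them with a map fitted to the same plots. With a fixed spacing, this design admits no shrinking confidence interval that is valid for every population. We show that such intervals exist once the spacing, and in the plane the orientation, is drawn from a density, however concentrated. The sample remains a single exact grid, and the density need not be known. A log-frequency average of the sample periodogram estimates the design variance up to a nonnegative term. Studentized by this estimator plus the traditional one, the sampling error asymptotically obeys Chebyshev's inequality for every sequence of populations with bounded fourth moments. The Chebyshev constant is sharp, and the nonnegative term cannot in general be removed. For populations that can be approximated by finitely dependent fields, with no rate of approximation and no stationarity, a design-based central limit theorem justifies normal quantiles. The intervals remain valid for the endogenous post-stratification estimator with a parametric classifier.

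**1. Introduction.** Systematic sampling is easy to carry out and spreads the observations evenly. Surveys of human populations use it on ordered lists, and many forest inventories use it on planar grids. Its well-known weakness is that one random start selects one cluster, so that no design-unbiased variance estimator exists. Bias is not the only difficulty. A population equal to $1$ on one half of every grid cell and to $-1$ on the other half yields the same data as a constant population. Hence no interval that is valid for all bounded populations can have length tending to zero.

This weakness bears directly on *endogenous post-stratification*, in which the post-strata come from a classifier trained on the sample. Breidt and Opsomer [4] were motivated by the systematic designs of the U.S. forest inventory, and asked whether the resulting estimator (EPSE) can be given a valid standard error. Under the design they obtained consistency only. Their limit theorem and variance estimator rest on a model with independent units, and Dahlke et al. [5] extended that model-based theory to nonparametric fits. The recent design-based theory of An et al. [1] allows general learners, but requires joint inclusion probabilities bounded away from zero. It therefore excludes a single grid.

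Two remedies have been studied at length. The first gives up the single grid, by using several random starts (Gautschi [7]) or irregular spacings (Wilhelm, Tillé and Qualité [20]). The second restricts the population, through a stochastic model (Matérn [14], Iachan [8], Opsomer, Francisco-Fernández and Li [15]) or by requiring that it can be interpolated from the sample (Franceschi, Fattorini and Gregoire [6]). The resulting estimators are compared by Wolter [21] and Magnussen et al. [13].

We keep the single exact grid and allow arbitrary populations. Our only change to the design is that the spacing and orientation are random, over a range that may be as narrow as desired. The main theorem, Result 2, gives an explicit interval whose asymptotic design coverage is guaranteed under a fourth-moment bound alone, at any sampling fraction. To our knowledge, it is the first such guarantee for a single systematic sample that does not involve the law of the spacing.

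Several ingredients come from other areas. The Fourier expression for the variance of a shifted lattice goes back to Kendall [9]. Randomizing the size or scale of a lattice to avoid resonance is a device from numerical integration (Bakhvalov [2], Krieg and Novak [10], Ullrich [19]), and Lemma A.1 is of that type. Lemma A.2 is a weighted form of the bound on diversity by magnitude in Leinster and Meckes [11]. Central limit theorems without mixing rates are known for Fourier transforms of stationary processes at almost every frequency (Peligrad and Wu [16], Peligrad and Zhang [17], Björklund [3]). Result 3 exploits the same phenomenon.

Section 2 introduces the design and the estimators, and Section 3 states their properties. Section 4 shows in what sense the results are sharp and discusses what remains open. All proofs are in the Appendix.

## 2. Notation and definitions.

2.1. *Systematic sampling.* Let $d=1$ or $2$, and identify $\mathbb R^d$ with $\mathbb R$ or $\mathbb C$, so that points can be multiplied. Write $u\cdot\xi$ for the Euclidean inner product, $\mathrm e(x)=\exp(2\pi ix)$ and $\hat g(\xi)=\int g(u)\mathrm e(-\xi\cdot u)\,du$. Let $\Lambda$ be a lattice with cells of unit measure, for example the square or hexagonal lattice. Its dual is $\Gamma=\{m:m\cdot\ell\in\mathbb Z\text{ for all }\ell\in\Lambda\}$.

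A population is a real measurable function $y$ that vanishes outside a bounded region $D$ of measure $|D|=n$. The target is $\bar y_D=n^{-1}\int y$. Draw $\zeta\in\mathbb R^d$ from a density $p$, and independently draw $U$ uniformly from a cell of $\Lambda$. The sample is

$$s=\{(\ell+U)/\bar\zeta:\ell\in\Lambda\}\cap D,$$

where $\bar\zeta$ is the complex conjugate. This is a rescaled, rotated and shifted copy of $\Lambda$, with cells of measure $a=|\zeta|^{-d}$. The usual design has $\zeta=1$ and expected sample size $n$. The Horvitz–Thompson estimator and its scaled error are

$$\bar y_\pi=\frac an\sum_{u\in s}y(u),\qquad W=\sqrt n\,(\bar y_\pi-\bar y_D).\tag{1}$$

Finite populations are included. A raster corresponds to a function that is constant on pixels. For a list of $N$ values $y_i$ with inclusion probabilities $\pi_i$ summing to $n$, lay intervals of lengths $\pi_i$ end to end and set $y=ny_i/(N\pi_i)$ on the $i$th. This gives the unequal-probability systematic design of Madow [12], with the list in any fixed order and sampling interval $1/\zeta$.

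2.2. *A spectral variance estimator.* Define the sample and population transforms

$$F(\omega)=\frac a{\sqrt n}\sum_{u\in s}y(u)\mathrm e(-\omega\cdot u),\qquad A(\omega)=\frac{\hat y(\omega)}{\sqrt n}.$$

Expanding $F(\omega)$ in a Fourier series in $U$ gives

$$F(\omega)=\sum_{m\in\Gamma}A(\omega+\zeta m)\,\mathrm e(m\cdot U),\tag{2}$$

with convergence in mean square. We call the terms with $m\ne0$ *aliases*. Since $W=F(0)-A(0)$, its variance given the spacing and orientation is

$$v(\zeta)=\mathrm E(W^2\mid\zeta)=\sum_{m\ne0}v_m(\zeta),\qquad v_m(\zeta)=|A(\zeta m)|^2.\tag{3}$$

For alias $m$, moving from frequency $0$ to $\omega$ has the same effect as changing the grid from $\zeta$ to $\zeta+\omega/m$. The sample thus carries information on nearby grids, but on a different grid for each alias. A weight that is uniform in $\log|\omega|$ is nearly unchanged by division by $m$, and so serves many aliases at once.

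For a density $f$, write $f_b(x)=b^{-d}f(x/b)$. Fix a smooth radial probability density $\psi$ supported in $1/2\le|\omega|\le1$. For a band $0<b_1<b_2$, put

$$J=\log(b_2/b_1),\qquad\varphi=\frac1J\int_{b_1}^{b_2}\psi_b\,\frac{db}b,\qquad c=\hat\varphi.$$

The proposed estimator of the variance of $W$, and the traditional one, are

$$\hat V=\int\varphi|F|^2=\frac{a^2}n\sum_{u,u'\in s}c(u-u')\,y(u)y(u'),\qquad S^2=\frac{a^2}n\sum_{u\in s}y(u)^2.\tag{4}$$

Both are nonnegative, and neither involves $p$. We also need three unobserved quantities:

$$B=\int\varphi|A|^2,\qquad V^\circ=\int\varphi|F-A|^2,\qquad\bar v=(\varphi*v)(\zeta).$$

Here $B$ is the population's own power in the band, $V^\circ$ is the power of the aliases, and $\bar v$ is the design variance averaged over grids close to the realized one. We write $W(g)$, $\hat V(g)$ and so on when $y$ is replaced by $g$.

2.3. *Endogenous post-stratification.* A classifier with parameter $\boldsymbol\lambda\in\mathbb R^q$ uses covariates $\mathbf x(u)$, known throughout $D$, to divide $D$ into post-strata $D_1(\boldsymbol\lambda),\ldots,D_H(\boldsymbol\lambda)$. In [4] these are defined by thresholds on $\boldsymbol\lambda'\mathbf x(u)$. Let $\bar y_h(\boldsymbol\lambda)$ and $\bar y_{sh}(\boldsymbol\lambda)$ be the population and sample means of $y$ in $D_h(\boldsymbol\lambda)$. With $\hat{\boldsymbol\lambda}$ fitted to the sample, the EPSE is

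$$\hat\mu=\sum_{h=1}^H\frac{|D_h(\hat{\boldsymbol\lambda})|}n\,\bar y_{sh}(\hat{\boldsymbol\lambda}).\tag{5}$$

Its residuals are $\hat r=y-\bar y_{sh}(\hat{\boldsymbol\lambda})$ on $D_h(\hat{\boldsymbol\lambda})$. The case $H=1$ is the ordinary sample mean.

## 3. Main results.

3.1. *Design assumptions and variance estimation.* Consider a sequence of nonrandom populations with $n\to\infty$, while $\Lambda$ and $p$ stay fixed. The letter $C$ denotes constants that do not depend on $n$. We use the following conditions.

- D1. The density $p$ is continuous, and its support is compact and excludes $0$.
- D2. The populations satisfy $n^{-1}\int y^4\le C$.
- D3. The band satisfies $b_2\to0$, $\log b_2/\log b_1\to0$ and $b_1^{-d}=o(n^{1/4})$.
- D4. There are $M_n\ge1$ with $\log M_n=o(J)$ such that $\int_{|\xi|>M_n}|A(\xi)|^2\,d\xi\to0$.

REMARKS.

1. D2 permits any trend, periodicity or clustering, and the pattern may change with $n$.
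2. D3 holds for $b_1=n^{-1/(5d)}$ and $b_2=1/\log n$. It also allows bands that move arbitrarily slowly.
3. D4 is needed only for refinements. For a raster or list whose smallest pixel side or interval length is $l_n\le1$, we have $\int\{y(u+w)-y(u)\}^2du\le C(|w|/l_n)\int y^2$. Hence D4 holds with $M_n=J/l_n$ whenever $\log(1/l_n)=o(J)$. This covers inclusion probabilities bounded away from zero.

RESULT 1. *Assume* D1–D3. *Then*

(a) $\mathrm E\hat V=\mathrm{Var}(W)+B+o(1)$;

(b) $\hat V=V^\circ+B+o_p(1)$;

(c) *if* D4 *also holds,* $\hat V=\bar v+B+o_p(1)$.

3.2. *Confidence intervals for every population.* The estimator $\hat V$ need not converge to a constant, and it is computed from the same grid as the error. Having a large enough mean therefore does not make it safe to studentize by. The next result shows that it is safe nevertheless.

RESULT 2. *Assume* D1–D3. *For all $t>0$ and $\delta>0$,*

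$$\limsup_{n\to\infty}\Pr\Big\{|\bar y_\pi-\bar y_D|>t\Big(\frac{\hat V+S^2+\delta}n\Big)^{1/2}\Big\}\le\frac1{t^2}.\tag{6}$$

*If* D4 *also holds, then* (6) *remains true with $S^2$ omitted.*

REMARKS.

1. The sequence of populations is arbitrary, so (6) is uniform over the class defined by D2. It extends to every density $p$ by approximation in total variation. One may take $\delta=0$ in (6) if $n^{-1}\int y^2$ stays away from zero.
2. Lemma A.1 alone bounds $\mathrm{Var}(W)$ by a constant times $n^{-1}\int y^2$. That constant depends on $p$ and diverges as $p$ concentrates. No such constant appears in (6).
3. Root-$n$ length is available for all populations. Given $p,t,\delta$, the constant in D2 and $\varepsilon>0$, one of the fixed bands $(b_1,b_2)=(e^{-j},1/j)$ satisfies (6) with $t^{-2}+\varepsilon$ on the right. Otherwise, letting $j$ grow slowly with $n$ would contradict Result 2. For a fixed band, $\hat V\le CS^2=O_p(1)$.
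4. Random orientation alone does not suffice. Take $y(u)=\cos(2\pi|m||u|)$ on a centered disc, with $m\in\Gamma\setminus\{0\}$. The asymptotics of the Bessel function show that $v_m(\zeta)$ has order $n^{1/2}$ for every $|\zeta|=1$.

3.3. *Superpopulation assumptions and central limit theorem.* Normal quantiles can replace Chebyshev's under a weak assumption on how the population arose. Let $y$ now be a random field independent of $(\zeta,U)$, and assume:

- M1. We can write $y=y_1+y_2$, where the trend $y_1$ satisfies $n^{-1}\mathrm E\int_{|\xi|>\xi_0}|\hat y_1|^2\to0$ for every $\xi_0>0$. For every $\varepsilon>0$ there are a constant $K$ and measurable random fields $\eta=\eta_n$ with $\limsup n^{-1}\mathrm E\int(y_2-\eta)^2\le\varepsilon$. Each $\eta$ has mean zero, is bounded by $K$, vanishes outside $D$, and has independent restrictions to sets more than $K$ apart.
- M2. We have $n^{-1}\mathrm E\int y^4\le C$, and $D$ meets $O(n)$ cells of $\mathbb Z^d$.

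Probabilities conditional on $y$ are design probabilities for the realized population. Let $\Phi$ be the standard normal distribution function.

RESULT 3. *Assume* D1, D3, M1 *and* M2. *For all $z>0$ and $\delta>0$,*

$$\Pr\Big\{|\bar y_\pi-\bar y_D|>z\Big(\frac{\hat V+\delta}n\Big)^{1/2}\,\Big|\,y\Big\}\le2\Phi(-z)+o_p(1).\tag{7}$$

*If $1/V^\circ=O_p(1)$, the conditional law of $W/\sqrt{V^\circ}$ given $y$ converges in probability to $\mathcal N(0,1)$. If moreover $B=o_p(1)$, the same holds for $W/\sqrt{\hat V}$.*

REMARKS.

1. M1 involves neither stationarity nor a rate of decay of dependence. On square regions it holds for every raster that is a stationary function of i.i.d. innovations with finite variance. To obtain $\eta$, condition on the nearby innovations, truncate and center. This includes long-memory fields, for which $\bar y_D$ itself can have a nonnormal limit.
2. Suppose the pixel values are independent, centered and bounded, and no pixel can contain two grid points. The off-diagonal terms in (4) then have total variance $O(b_1^{-d}/n)$, so $\hat V=S^2+o_p(1)$. In this case (7) gives the traditional interval without the finite population correction.

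3.4. *Sample-fitted post-strata.* We return to nonrandom populations. Let $q$ and $H$ be fixed, and let $\boldsymbol\lambda_n$ be nonrandom, typically the fit that a census would give. Let $\Delta(\tau,\varepsilon)$ be the set of points of $D$ whose post-stratum is not the same for all $\boldsymbol\lambda$ with $\|\sqrt n(\boldsymbol\lambda-\boldsymbol\lambda_n)-\tau\|\le\varepsilon$. Assume:

- E1. We have $|y|\le C$ and $\liminf n^{-1}|D_h(\boldsymbol\lambda_n)|>0$ for each $h$.
- E2. Under the design, $\hat{\boldsymbol\lambda}-\boldsymbol\lambda_n=O_p(n^{-1/2})$.
- E3. For all $\tau\in\mathbb R^q$ and $\varepsilon>0$, the set $\Delta(\tau,\varepsilon)$ is measurable and $\limsup n^{-1/2}|\Delta(\tau,\varepsilon)|\le C\varepsilon$.

E2 is the usual rate for smooth estimating equations, whose sample averages are root-$n$ accurate by Lemma A.1. E3 says that area does not accumulate at the class boundaries. Define the census residual by $r=y-\bar y_h(\boldsymbol\lambda_n)$ on $D_h(\boldsymbol\lambda_n)$, and $r=0$ outside $D$.

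RESULT 4. *Assume* D1, D3 *and* E1–E3. *Then*

$$\sqrt n(\hat\mu-\bar y_D)=W(r)+o_p(1),\qquad\hat V(\hat r)^{1/2}=\hat V(r)^{1/2}+o_p(1),\qquad S(\hat r)=S(r)+o_p(1).$$

*Consequently* (6) *holds for the EPSE, with $\hat V$ and $S^2$ computed from the fitted residuals $\hat r$. The term $S^2$ may be omitted if $r$ satisfies* D4. *For random populations,* (7) *holds for the EPSE if* E1–E3 *hold almost surely and $r$ satisfies* M1–M2.

Thus fitting the map to the sample has no first-order effect under the design. What the grid requires is a change of variance estimator.

**4. Sharpness.** Result 2 uses a large multiplier, and $\hat V$ contains the term $B$. Neither feature is an artifact of the proofs.

RESULT 5. *Assume* D3, *and let $\varepsilon>0$.*

(a) *Let $d=1$, $t\ge1$ and $\delta>0$. There are a density and uniformly bounded populations satisfying* D1–D4 *for which the probability in* (6) *has lower limit at least $t^{-2}-\varepsilon$.*

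(b) *Let $D$ be an interval or a square, and consider a centered stationary Gaussian field with exponential covariance. There are a second centered stationary Gaussian field and a neighborhood of $1$ with the following property. For every $\zeta$ in that neighborhood, the two fields give samples with the same distribution, and under the second field*

$$\lim_{n\to\infty}\mathrm E(\hat V-W^2\mid\zeta)\le\varepsilon.$$

By (a), the multiplier $1.96$ can give coverage as low as about 74%, so Result 3 needs some assumption on the population. The example is a periodic pattern whose period drifts slowly along the list.

Part (b) concerns variance estimators that are asymptotically conservative in expectation for all such fields and all $p$. Under the first field and a sufficiently concentrated $p$, each of them has asymptotic expectation at least that of $\hat V$, less $\varepsilon$.

The results have limits. They say nothing about a spacing fixed in advance, where no such theory is possible. Our worst-case remainders decrease only logarithmically, and we have not studied the choice of band in finite samples. Result 5(a) concerns the intervals of Result 2. It leaves open whether another procedure could be valid for all populations while attaining the normal length under M1. Finally, classifiers whose complexity grows with the sample size are not covered.

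## APPENDIX

Let $\mathcal A$ be a compact neighborhood of the support of $p$ that excludes $0$. Put $\sigma^2=\int|A|^2=n^{-1}\int y^2$, which is bounded by D2. By D3, $J\to\infty$ and $\log(1/b_2)=o(J)$. Since $c(w)=J^{-1}\int_{b_1}^{b_2}\hat\psi(bw)\,db/b$,

$$|c(w)|\le C(1+b_1|w|)^{-d-1},\qquad|c(w)-1|\le2\pi b_2|w|.\tag{8}$$

Parseval's identity on a cell of $\zeta\Gamma$, together with $\sup\varphi\le Cb_1^{-d}$, gives for any values $g$ on the sample

$$\hat V(g)\le Cb_1^{-d}S^2(g).\tag{9}$$

Three lemmas precede the proofs of the results.

LEMMA A.1. *Under* D1, *for every measurable $G\ge0$,*

$$\mathrm E\sum_{m\ne0}G(\zeta m)=\int GR,\qquad R(\xi)=\sum_{m\ne0}|m|^{-d}p(\xi/m).$$

*The function $R$ is bounded and uniformly continuous, and it vanishes on $|\xi|\le2\xi_0$ for some $\xi_0>0$. Also $\int_{\mathcal A}\sum_{m\ne0}G(\zeta m)\,d\zeta\le C\int G$.*

PROOF. The identity follows by substituting $\xi=\zeta m$ in each term. The sum defining $R$ is locally finite, so $R$ is continuous, and all terms vanish for small $\xi$. With $p^*(w)=|w|^{-d}p(1/w)$ we have $R(\xi)=|\xi|^{-d}\sum_{m\ne0}p^*(m/\xi)$. This is a Riemann sum for a continuous function of compact support, so it tends to $\int p^*$ as $|\xi|\to\infty$. Hence $R$ is bounded and uniformly continuous. For the last claim, apply the same argument to a density satisfying D1 that is bounded below on $\mathcal A$. $\square$

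In particular $\int_{\mathcal A}v\le C$. By (2), once $b_2\le\xi_0$,

$$\mathrm E\,W(g)^2+\mathrm E\,V^\circ(g)\le\frac Cn\int_{|\xi|>\xi_0}|\hat g|^2\le\frac Cn\int g^2.\tag{10}$$

The second lemma allows a variance to be divided by its own local average. Let $\chi=\psi*\psi$ and

$$k=\frac1J\int_{b_1}^{b_2}\chi_b\,\frac{db}b.$$

Then $k$ is a bounded radial probability density supported in $|x|\le2b_2$, and $0\le\hat k\le1$. Under both $k$ and $\varphi$, the variable $\log|x|$ is a uniform variable on $[\log b_1,\log b_2]$ plus an independent integrable variable of fixed law. A shift by $x_0$ changes that uniform density by at most $2|x_0|/J$ in $L^1$. Therefore

$$\|k-\varphi\|_1\le C/J.\tag{11}$$

LEMMA A.2. *Assume* D1 *and $b_2\to0$. Uniformly over integrable $g\ge0$ and $\delta>0$,*

$$I:=\int\frac{p\,g}{k*g+\delta}\le1+o(1).$$

PROOF. Since $\hat k\ge0$, the form $[f,f']=\iint k(x-x')f(x)f'(x')\,dx\,dx'$ is positive semidefinite. Put $\beta=\sqrt p/(k*g+\delta)$ and $f=\beta g$. Using $2\beta(x)\beta(x')\le\beta(x)^2+\beta(x')^2$ and the symmetry of $k$,

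$$[f,f]\le\int\beta^2g\,(k*g)\le I<\infty.$$

Fix $\varepsilon>0$ and let $Q=\sqrt p+\varepsilon I_{\mathcal A}$. By uniform continuity, $k*Q\ge\sqrt p$ on the support of $p$ once $b_2$ is small. The Cauchy–Schwarz inequality then gives

$$I=\int f\sqrt p\le[f,Q]\le[f,f]^{1/2}[Q,Q]^{1/2}\le I^{1/2}\Big(\int Q^2\Big)^{1/2}.$$

Hence $I\le\int Q^2$, which tends to $1$ as $\varepsilon\to0$. $\square$

The third lemma shows that distinct terms of (2) hardly interfere, even though only one shift $U$ is observed. Define

$$X_{mm'}=\int\varphi(\omega)A(\omega+\zeta m)\overline{A(\omega+\zeta m')}\,d\omega,$$

so that $X_{00}=B$. Let $F_{>M}$ be the part of (2) with $|m|>M$.

LEMMA A.3. *Under* D1–D3, *for any nonrandom $M$ with $1\le M\le1/b_1$,*

$$\hat V=\sum_{|m|\le M}X_{mm}+\int\varphi|F_{>M}|^2+o_p(1).$$

*The same formula holds for $V^\circ$ with the term $m=0$ deleted.*

PROOF. Let $g_w(u)=y(u)y(u-w)$, so that $\int g_w^2\le\int y^4\le Cn$. Writing out the two transforms gives

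$$X_{mm'}=\frac1n\int c(w)\,\mathrm e(-\zeta m'\cdot w)\,\hat g_w\big(\zeta(m-m')\big)\,dw.$$

Fix $m$. By the Cauchy–Schwarz inequality, Lemma A.1 and (8),

$$\mathrm E\sum_{m'\ne m}|X_{mm'}|^2\le\frac{\|c\|_1}{n^2}\int|c(w)|\,\mathrm E\sum_{j\in\Gamma\setminus\{0\}}|\hat g_w(\zeta j)|^2\,dw\le\frac{C\|c\|_1^2}n\le\frac{Cb_1^{-2d}}n.$$

The characters $\mathrm e(m'\cdot U)$ are orthonormal. Hence the sum of $X_{mm'}\mathrm e((m-m')\cdot U)$ over any set of $m'\ne m$ has root mean square at most $Cb_1^{-d}n^{-1/2}$.

Now expand $\int\varphi|F|^2$ using (2). Apart from the terms in the statement, there are $O(M^d)$ such sums and their conjugates. Their total is $O_p(b_1^{-2d}n^{-1/2})=o_p(1)$ by D3. The argument for $V^\circ$ is identical. $\square$

PROOF OF RESULT 1, VARIANCE ESTIMATION. By (2) and Lemma A.1,

$$\mathrm{Var}(W)=\int|A|^2R,\qquad\mathrm E\hat V=B+\int|A|^2(\varphi*R).$$

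Part (a) follows because $\varphi*R-R\to0$ uniformly. Part (b) follows by subtracting the two formulas of Lemma A.3.

For (c), take $M=CM_n$, with $C$ so large that $|\zeta m+\omega|>M_n$ whenever $|m|>M$, $\zeta\in\mathcal A$ and $|\omega|\le1$. Then $M\le1/b_1$ eventually. Lemma A.1 and D4 give

$$\mathrm E\int\varphi|F_{>M}|^2\to0,\qquad\int_{\mathcal A}\sum_{|m|>M}v_m\to0.$$

For $m\ne0$, the substitution $\omega=mx$ shows that $X_{mm}=(\varphi_{1/|m|}*v_m)(\zeta)$. The definition of $\varphi$ gives $\|\varphi_{1/|m|}-\varphi\|_1\le2\big|\log|m|\big|/J$. The supports of all these kernels shrink uniformly to $0$, and $p$ is bounded. Therefore

$$\mathrm E\Big|\sum_{0<|m|\le M}X_{mm}-\bar v\Big|\le\frac{C(1+\log M)}J\int_{\mathcal A}v+C\int_{\mathcal A}\sum_{|m|>M}v_m\to0.$$

Lemma A.3 completes the proof. $\square$

PROOF OF RESULT 2, COVERAGE FOR EVERY POPULATION. Apply Markov's inequality conditionally on $\zeta$, and then Lemma A.2 with $g=vI_{\mathcal A}$. This gives

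$$\Pr\big\{W^2>t^2[(k*v)(\zeta)+\delta/2]\big\}\le\frac1{t^2}\,\mathrm E\frac{v(\zeta)}{(k*v)(\zeta)+\delta/2}\le\frac{1+o(1)}{t^2}.\tag{12}$$

Under D4, (11) and Result 1(c) give $(k*v)(\zeta)=\bar v+o_p(1)\le\hat V+o_p(1)$. This proves the second assertion. For the first, it suffices by (12) to show that

$$(k*v)(\zeta)\le\hat V+S^2+o_p(1).\tag{13}$$

Substituting $\omega=mx$ as before,

$$(k*v)(\zeta)=\sum_{m\ne0}\frac1J\int_{b_1}^{b_2}\Big\{\int\chi_{b|m|}(\omega)\,|A(\zeta m+\omega)|^2\,d\omega\Big\}\frac{db}b.$$

We divide the pairs $(m,b)$ into three groups according to the width $b|m|$.

*Widths with $b_1\le b|m|\le b_2$.* Only $|m|\le1/b_1$ can occur. Changing variable from $b$ to $b|m|$ bounds the contribution by

$$\sum_{0<|m|\le1/b_1}\int k(\omega)|A(\zeta m+\omega)|^2\,d\omega.$$

By Lemma A.1 and (11), replacing $k$ by $\varphi$ changes this by $O_p(1/J)$. After that replacement it is at most $\hat V+o_p(1)$, by Lemma A.3.

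*Widths with $b|m|<b_1$ or $b_2<b|m|\le J$.* For each $m$, these values of $b$ have $db/b$ measure at most $C+\log(J/b_2)=o(J)$. The term in braces equals $(\chi_b*v_m)(\zeta)$, whose mean is at most $C\int_{\mathcal A}v_m$. The contribution therefore has mean $o(1)\int_{\mathcal A}v=o(1)$.

*Widths with $b|m|>J$.* The contribution is at most

$$\sigma^2\sup_{b\le b_2}\ \sup_\xi\sum_{|m|>J/b}\chi_{b|m|}(\xi-\zeta m).$$

Fix $b$ and $\xi$ for which the sum is nonzero, and put $b'=b|\xi|/|\zeta|$. A nonzero term has $|\xi-\zeta m|\le2b|m|$. Hence $b|m|=b'\{1+O(b_2)\}$, and $b'\ge J/2$ for large $n$.

There are $O(b'^d)$ nonzero terms. Since $\chi$ is smooth, each differs from $\chi_{b'}(\xi-\zeta m)$ by $O(b_2b'^{-d})$. The cells of $\zeta\Gamma$ have measure $1/a$, so a Riemann sum approximation gives $\sum_m\chi_{b'}(\xi-\zeta m)=a+O(1/b')$. The contribution is thus at most $a\sigma^2+o(1)$.

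Finally, $S^2=a\sigma^2+an^{-1/2}W(y^2)=a\sigma^2+o_p(1)$ by (10) and D2. Adding the three contributions proves (13). $\square$

PROOF OF RESULT 3, CENTRAL LIMIT THEOREM. Probabilities now refer to the model and design jointly. The proof of Lemma A.3 needs D2 only in expectation, so Result 1(b) still holds. By (10), $V^\circ=O_p(1)$.

Let $Z$ be an independent standard normal variable. For a bounded Lipschitz function $T$ of two variables, put

$$L(g)=T\big(W(g),\sqrt{V^\circ(g)}\big)-\mathrm E_Z\,T\big(Z\sqrt{V^\circ(g)},\sqrt{V^\circ(g)}\big).$$

We claim that

$$\mathrm E\{L(y)\mid y\}=o_p(1).\tag{14}$$

The functional $W$ is linear and $\sqrt{V^\circ}$ is a seminorm. Hence (10) and M1 give $\limsup\mathrm E|L(y)-L(\eta)|\le C\sqrt\varepsilon$, with $C$ independent of $\varepsilon$. It is therefore enough to prove (14) for each $\eta$. Constants may now depend on $K$.

Condition on the grid. Let $\nu$ be the measure with mass $a$ at each grid point, minus Lebesgue measure. Its total variation on each unit cell $Q_j$ of $\mathbb Z^d$ is bounded, and

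$$W(\eta)=n^{-1/2}\int\eta\,d\nu,\qquad V^\circ(\eta)=n^{-1}\iint c(u-u')\eta(u)\eta(u')\,d\nu(u)\,d\nu(u').$$

Let $\gamma$ be the covariance function of $\eta$. The conditional variance of $W(\eta)$ is $\varsigma^2=n^{-1}\iint\gamma\,d\nu\,d\nu\le C$. Since $\gamma(u,u')=0$ for $|u-u'|>K$, (8) shows that $V^\circ(\eta)$ has conditional mean $\varsigma^2+O(b_2)$.

To bound its variance, split the double integral into terms over $Q_i\times Q_j$. Two such terms are uncorrelated if one of their four cells is far from the other three, because $\eta$ is centered. They are also uncorrelated if the two pairs of cells are far from each other. So the term $(i,j)$ is correlated only with terms within bounded distance of $(i,j)$ or $(j,i)$. By (8) and M2, the conditional variance is $O(b_1^{-d}/n)$. Hence $V^\circ(\eta)=\varsigma^2+o_p(1)$.

Next we use Hoeffding's device of drawing a second, independent grid, whose quantities are marked by primes. Given both grids, the covariance of $W(\eta)$ and $W'(\eta)$ is $n^{-1/2}W'(g)$, where $g=\int\gamma(u,\cdot)\,d\nu(u)$. This function is bounded and vanishes outside $D$, so the covariance is $o_p(1)$ by (10).

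Each fixed linear combination of $W(\eta)$ and $W'(\eta)$ is a sum of $O(n)$ centered variables of size $O(n^{-1/2})$, with a dependency graph of bounded degree. If such a sum has standard deviation $\theta>0$, Stein's bound (Ross [18], Section 3.2) places it within Wasserstein distance $Cn^{-1/2}(\theta^{-2}+\theta^{-1})$ of $\mathcal N(0,\theta^2)$. That distance is also at most $2\theta$, so it tends to zero uniformly.

Given the grids, $(W(\eta),W'(\eta))$ is therefore asymptotically a pair of independent normal variables with variances $\varsigma^2$ and $\varsigma'^2$. Together with $V^\circ(\eta)=\varsigma^2+o_p(1)$ and bounded convergence, this gives

$$\mathrm E\big[\mathrm E\{L(\eta)\mid\eta\}^2\big]=\mathrm E\{L(\eta)L'(\eta)\}\to0,$$

which proves (14).

Choose $T(w,x)$ between the indicators of $\{|w|>zx+\varepsilon\}$ and $\{|w|>zx\}$. Then (14) gives, for every $\varepsilon>0$,

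$$\Pr\{|W|>z\sqrt{V^\circ}+\varepsilon\mid y\}\le2\Phi(-z)+o_p(1).$$

This implies (7), because $V^\circ=O_p(1)$ and $\hat V+\delta\ge V^\circ+\delta/2$ with probability tending to one.

For the limit law, take $T(w,x)=G(w/\max(x,\varepsilon))$ with $G$ Lipschitz and compactly supported, and then let $\varepsilon\to0$. The last assertion follows from Result 1(b). $\square$

PROOF OF RESULT 4, EQUIVALENCE FOR THE EPSE. We use a standard bracketing argument. For $g\in\{1,y\}$, let $T_{gh}(\boldsymbol\lambda)=W(gI_{D_h(\boldsymbol\lambda)})$. Fix $K$, and cover $\{\|\tau\|\le K\}$ by finitely many balls of radius $\varepsilon$ with centers $\tau_j$ in that set. Put $\boldsymbol\lambda^j=\boldsymbol\lambda_n+\tau_j/\sqrt n$ and $\Delta_j=\Delta(\tau_j,\varepsilon)$.

The post-strata for $\boldsymbol\lambda^j$ and $\boldsymbol\lambda_n$ differ only within $\Delta(0,K)$, which has measure $O(\sqrt n)$. By (10), $T_{gh}(\boldsymbol\lambda^j)-T_{gh}(\boldsymbol\lambda_n)=o_p(1)$. Uniformly over $\boldsymbol\lambda$ with $\sqrt n(\boldsymbol\lambda-\boldsymbol\lambda_n)$ in the $j$th ball,

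$$|T_{gh}(\boldsymbol\lambda)-T_{gh}(\boldsymbol\lambda^j)|\le C\{W(I_{\Delta_j})+2n^{-1/2}|\Delta_j|\}\le C'\varepsilon+o_p(1),$$

by (10) and E3. Since $K$ and $\varepsilon$ are arbitrary, E2 gives

$$T_{gh}(\hat{\boldsymbol\lambda})=T_{gh}(\boldsymbol\lambda_n)+o_p(1)=O_p(1).$$

Let $n_h$ be the number of sample points in $D_h(\hat{\boldsymbol\lambda})$. Direct calculation from (5) shows that

$$\sqrt n(\hat\mu-\bar y_D)=\sum_{h=1}^H\frac{|D_h(\hat{\boldsymbol\lambda})|}{an_h}\big\{T_{yh}(\hat{\boldsymbol\lambda})-\bar y_h(\hat{\boldsymbol\lambda})T_{1h}(\hat{\boldsymbol\lambda})\big\}.$$

Both $an_h$ and $|D_h(\hat{\boldsymbol\lambda})|$ equal $|D_h(\boldsymbol\lambda_n)|+O_p(\sqrt n)$. By E1, both $\bar y_h(\hat{\boldsymbol\lambda})$ and $\bar y_{sh}(\hat{\boldsymbol\lambda})$ then equal $\bar y_h(\boldsymbol\lambda_n)+O_p(n^{-1/2})$. The right side is therefore $W(r)+o_p(1)$.

Only $O_p(\sqrt n)$ sample points change post-stratum between $\boldsymbol\lambda_n$ and $\hat{\boldsymbol\lambda}$, so $S^2(\hat r-r)=O_p(n^{-1/2})$. By (9) and D3, $\hat V(\hat r-r)=o_p(1)$. The triangle inequality gives the other two expansions.

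The denominators used in Results 2 and 3 are at least $\sqrt\delta$. Replacing $r$ by $\hat r$ thus changes them by a factor $1+o_p(1)$. The coverage statements follow by applying those results to $r$ with slightly smaller $t$ or $z$. $\square$

PROOF OF RESULT 5(a), SHARPNESS OF THE CONSTANT. Here $\Lambda=\Gamma=\mathbb Z$. Choose $t'>t$ and a real trigonometric polynomial $P(x)=\sum_{0<|j|\le K}\alpha_j\mathrm e(jx)$ such that

$$\int_0^1P^2=1,\qquad\Pr\{|P(U)|>t'\}>t^{-2}-\varepsilon.$$

To find one, take $t''$ slightly larger than $t$ and approximate in $L^2$ a function equal to $\pm t''$ on two sets of measure $1/(2t''^2)$ and to $0$ elsewhere.

For $0<\kappa\le1/(2K)$, define on $D=[-n/2,n/2]$

$$y=\sum_j\alpha_jy_j,\qquad y_j(u)=(|j|\kappa)^{1/2}\,\mathrm e\Big(ju+\frac{j\kappa u^2}{2n}-\frac{\operatorname{sgn}j}8\Big).$$

This function is real, and $|y|\le C\sqrt\kappa$ with $C$ depending only on $P$.

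Recall Fresnel's integral $\int\mathrm e(\beta x^2/2)\,dx=|\beta|^{-1/2}\mathrm e(\operatorname{sgn}\beta/8)$, whose tail beyond $|x|=x_0$ is $O(1/|\beta x_0|)$. Completing the square gives

$$n^{-1/2}\hat y_j(\xi)=\begin{cases}\mathrm e\{-n(\xi-j)^2/(2j\kappa)\}+O(n^{-1/2}),&|\xi-j|\le|j|\kappa/4,\\O(n^{-1/2}|\xi-j|^{-1}),&|\xi-j|\ge|j|\kappa.\end{cases}$$

Let $|\zeta-1|\le\kappa/4$. The first case applies to $\xi=\zeta j$. The second applies to $\xi=\zeta m$ for $m\ne j$, because $|\zeta m-j|\ge|m-j|/2$. By (2),

$$W=P\big(U-n(\zeta-1)^2/(2\kappa)\big)+O(n^{-1/2})$$

in mean square over $U$, uniformly in such $\zeta$. In particular $v(\zeta)\to1$ uniformly. The second case also shows that $B\to0$ and that D4 holds.

Take $p$ supported in $|\zeta-1|\le\kappa/5$. Result 1(c) gives $\hat V\to1$ in probability, and $S^2\le C\kappa$ for large $n$. Choose $\kappa$ so small that $t^2(1+C\kappa)<t'^2$. Multiplying $y$ by a sufficiently large constant makes $\delta$ negligible, and the claim follows. $\square$

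PROOF OF RESULT 5(b), NECESSITY OF THE NONNEGATIVE TERM. Consider a centered stationary field whose covariance $\gamma$ is continuous and decays exponentially. Averaging over $U$ and using $|D\cap(D+w)|/n\to1$ gives

$$\mathrm E(\hat V\mid\zeta)\to a\sum_{\ell\in\Lambda}\gamma(\ell/\bar\zeta),\qquad\mathrm E(W^2\mid\zeta)\to a\sum_{\ell\in\Lambda}\gamma(\ell/\bar\zeta)-\int\gamma.$$

Now let $\gamma$ be the exponential covariance. It suffices to construct a continuous covariance $\gamma^*$ with $\int\gamma^*\le\varepsilon$ that equals $\gamma$ near every point of $\Lambda$ and outside a compact set. The two covariances then agree on $\Lambda/\bar\zeta$ for all $\zeta$ near $1$.

The spectral density $f=\hat\gamma$ is continuous and of exact order $(1+|\xi|)^{-d-1}$. For small $\theta>0$, put $g=(1-\theta)f(0)\chi_{1/b}$. Its transform is $(1-\theta)f(0)\hat\chi(\xi/b)$, so $0\le\hat g\le(1-\theta/2)f$ once $b$ is small.

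Fix $m\in\Gamma\setminus\{0\}$ and let $G(w)=g(w)\{1-\cos(2\pi m\cdot w)\}$. Then

$$f-\hat G=f-\hat g+\tfrac12\hat g(\cdot-m)+\tfrac12\hat g(\cdot+m)\ge\theta f/2.$$

Let $\beta$ be a smooth, even, compactly supported function equal to $1$ near $0$, and set

$$G^\rho(w)=G(w)\sum_{\ell\in\Lambda}\beta\big((w-\ell)/\rho\big).$$

The function $G$ is smooth, has compact support and vanishes to second order on $\Lambda$. Hence the derivatives of $G^\rho$ of order $j$ have $L^1$ norm $O(\rho^{d+2-j})$. Using $j\le d+1$, we obtain

$$|\widehat{G^\rho}(\xi)|\le C\rho(1+|\xi|)^{-d-1}\le\theta f(\xi)/2$$

for small $\rho$.

Thus $\gamma^*=\gamma-G+G^\rho$ has a nonnegative integrable transform, so it is a covariance. It equals $\gamma$ where required, and

$$\int\gamma^*=\theta f(0)+\hat g(m)+O(\rho).$$

This is at most $\varepsilon$ when $\theta$, then $b$, and then $\rho$ are chosen small enough. $\square$
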